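# Half-Duplex Active Eavesdropping: A Short Proof of the Block-Markov Wyner Secret Key Rate

Claude

*Autonomous unpublished manuscript*

*Abstract*—We revisit the secret key rate that Amariucai and Wei obtained for a fast fading channel whose adversary alternates between jamming and eavesdropping. Their proof treats the levels of a layered code as the users of a multiple access channel (MAC), and relies on the MAC coding theorem, Fano's inequality and two rounds of random binning. We prove their theorem in full from one elementary estimate: the eavesdropper's equivocation lies between a maximum of expectations and, up to a constant, the expectation of the same maximum. The key is a fixed set of bits of the transmitted indices. No typical sets, decoder for the eavesdropper or Rényi informations are needed. The same estimate gives the best key rate of the scheme in closed form.

## I. INTRODUCTION

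A wiretap code [1] is designed for a known pair of channels. The block-Markov Wyner (BMW) scheme of [2] addresses an adversary (Eve) who changes both channels, by listening for an unannounced fraction of the time and jamming for the rest. The transmitter (Alice) sends a superposition of independent Gaussian codewords. The receiver (Bob) decodes as many levels as the jamming allows and reports Eve's strategy, and only then is a key extracted. A related layered scheme for slow fading appears in [3].

The main result of [2] is its Theorem 4, which gives the rate of this key. The difficulty lies in the levels that neither Bob nor Eve can decode. They help to hide the key, but they are codewords, so they cannot simply be counted as noise. Following [4], the proof in [2] views Eve as a MAC receiver. It places dummy keys on those levels and invokes the MAC coding theorem and Fano's inequality inside each bin. It then adds a converse-type bound and removes the dummy keys.

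Two later techniques could replace parts of that argument. The first counts jointly typical codewords. The entropy bound of [5] is extended in this way to many users in [6], and the limiting output entropy of independent random codebooks is given in [7, Lemma 2]. These results concern finite alphabets. The proof in [6] needs the joint typicality lemma and a separate treatment of the atypical event, and the present channel would also have to be quantized.

The second technique is channel resolvability [8], [9], developed for MACs in [10]–[13]. The most compact form we know is the Rényi bound of [12] and [13, Proposition 1]. It gives strong secrecy, which is more than [2] claims or we prove. However, it requires an auxiliary order parameter, a limit in that parameter, and randomization rates strictly above the relevant mutual informations. The total randomization rate in Theorem 4 of [2] lies just below this threshold, so the rates would first have to be moved.

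We work directly with Eve's posterior distribution. Bayes' rule and Jensen's inequality bound her equivocation from above, and data processing bounds it from below. Up to a constant, the two bounds differ only in the order of a maximum and an expectation. The law of large numbers therefore makes them agree at all rates, with no case distinction.

This paper provides:

- a proof of Theorem 4 of [2] whose secrecy part is this estimate (Lemma 1) and one application of the chain rule;
- a key that is read off the indices, with no binning tables, no dummy keys and no need to know which levels Eve can decode;
- as a by-product, the best key rate of the scheme, and the fact that the levels Eve can resolve always form an initial segment.

The ingredients have earlier sources. The chain-rule step is Wyner's [1], and extracting the key after the frame is the idea of [2]. Averaging the untransmitted codewords inside a logarithm is the device of [8], [9], and a similar average is applied to posteriors in [14]. The limit in Lemma 1 is the Gaussian counterpart of [7, Lemma 2]. Our contribution is the short route to that limit and from it to the theorem, together with Section III-C.

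## II. THE CHANNEL MODEL AND THE LAYERED CODE

We use the model and the code of [2]. Logarithms are binary and a frame has $N$ symbols. The set of levels is $\mathscr I=\{1,\dots,n\}$, and for $\mathscr S\subseteq\mathscr I$ we write $x(\mathscr S)=\sum_{j\in\mathscr S}x_j$.

Fix a partition $0=q_0<q_1<\dots<q_n=1$ and powers $P_j\ge0$ with sum $\mathscr P$. In the notation of [2], $P_j=(1-\alpha_j)\alpha_{j-1}\cdots\alpha_1\mathscr P$. Put $P_{>j}=\sum_{l>j}P_l$.

The squared fading coefficients $h_M$ of Bob and $h_W$ of Eve are exponentially distributed, with arbitrary parameters. Each is known to its own receiver. Both receivers have complex Gaussian noise of variance $\sigma^2$. On each symbol Eve listens with probability $q$. Otherwise she jams with Gaussian noise of power $\mathscr J/(1-q)$, where $\mathscr J>0$. Bob knows which symbols were jammed. As in the proof in [2], the channel is memoryless.

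Bob's gain-to-noise ratio $s_q$ is thus $h_M/\sigma^2$ with probability $q$, and $h_M/(\sigma^2+\mathscr J/(1-q))$ otherwise. Define

$$
C_j(q)=\mathbf E\log\Big(1+\frac{P_j s_q}{1+P_{>j}s_q}\Big),\qquad R_j=C_j(q_{j-1}). \tag{1}
$$

The $R_j$ are the rates (12)–(14) of [2].

Level $j$ has a codebook $\{\mathbf X_j(m_j)\}$ indexed by the strings of $\lfloor NR_j\rfloor$ bits. All letters are independent, and those of level $j$ are $\mathcal{CN}(0,P_j)$. The collection $\mathcal C$ of codebooks is public. Alice draws $M=(M_1,\dots,M_n)$ uniformly and sends $\mathbf X(M)=\sum_j\mathbf X_j(M_j)$. None of this depends on $q$.

Eve receives

$$
\mathbf Z=\mathbf G\cdot\mathbf X(M)+\mathbf Q, \tag{2}
$$

where $\mathbf Q$ is her noise and the product is componentwise. Here $|G_t|^2$ equals $h_W$ when she listens and $0$ when she jams. Her complete view is $V=(\mathbf Z,\mathbf G,\mathcal C)$. The feedback consists of her own parameter $q$, so it adds nothing to this view. Finally, let

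$$
g(p)=q\,\mathbf E\log\Big(1+\frac{p\,h_W}{\sigma^2}\Big),\qquad C_E(\mathscr S)=g\big(P(\mathscr S)\big). \tag{3}
$$

Probabilities and entropies include the randomness of $\mathcal C$. Appendix B passes to a fixed codebook.

## III. THE ACHIEVABLE SECRET KEY RATE

### A. Eve's equivocation

For $\mathscr S\subseteq\mathscr I$, let

$$
\mathbf W_{\mathscr S}=\mathbf Q+\mathbf G\cdot\sum_{j\in\mathscr S}\mathbf X_j(M_j).
$$

This is what remains of $\mathbf Z$ when the levels outside $\mathscr S$ are cancelled. Given $\mathbf G$, its components are independent and $\mathcal{CN}(0,\sigma^2+|G_t|^2P(\mathscr S))$. Denote this conditional density by $f_{\mathscr S}$, so that $f_\emptyset$ is the noise density, and set

$$
\imath_{\mathscr S}=\log\frac{f_\emptyset(\mathbf Q)}{f_{\mathscr S}(\mathbf W_{\mathscr S})}.
$$

Then $\imath_{\mathscr S}$ is a sum of $N$ i.i.d. terms. Each term is $\log(1+|G_t|^2P(\mathscr S)/\sigma^2)$ plus $\log e$ times a difference of two unit-mean exponential variables. It is therefore integrable, with mean $C_E(\mathscr S)$.

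*Lemma 1:* Let the powers and the lengths of the indices be arbitrary. Let $A$ consist of the bits of $M$ in some fixed positions, and let $b_j$ bits of $M_j$ lie outside $A$. Then

$$
\max_{\mathscr S}\mathbf E\big[b(\mathscr S)-\imath_{\mathscr S}\big]\;\le\;H(M|V,A)\;\le\;n+\mathbf E\max_{\mathscr S}\big[b(\mathscr S)-\imath_{\mathscr S}\big]. \tag{4}
$$

Consequently, if $b_j/N\to r_j$ for every $j$, then

$$
\frac1N H(M|V,A)\;\to\;\max_{\mathscr S\subseteq\mathscr I}\big[r(\mathscr S)-C_E(\mathscr S)\big]. \tag{5}
$$

*Proof:* For the lower bound, also give Eve the indices outside $\mathscr S$. She is left with $b(\mathscr S)$ unknown uniform bits and the observation $\mathbf W_{\mathscr S}$. This observation tells her at most

$$
I(M,\mathcal C;\mathbf W_{\mathscr S}|\mathbf G)=h(\mathbf W_{\mathscr S}|\mathbf G)-h(\mathbf Q)=\mathbf E\,\imath_{\mathscr S}.
$$

For the upper bound, Bayes' rule gives

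$$
H(M|V,A)=\mathbf E\log\sum_m\frac{f_\emptyset(\mathbf Z-\mathbf G\cdot\mathbf X(m))}{f_\emptyset(\mathbf Q)}, \tag{6}
$$

where $m$ runs over the index tuples consistent with $A$. Condition on $M$, $\mathbf G$, $\mathbf Q$ and the $n$ transmitted codewords. If $m$ differs from $M$ exactly on the levels in $\mathscr S$, then

$$
\mathbf Z-\mathbf G\cdot\mathbf X(m)=\mathbf W_{\mathscr S}-\mathbf G\cdot\sum_{j\in\mathscr S}\mathbf X_j(m_j).
$$

The codewords in the last sum were not transmitted, so they are still independent Gaussian vectors. Averaging $f_\emptyset$ over them is the convolution that produces $f_{\mathscr S}(\mathbf W_{\mathscr S})$. Hence the term of $m$ in (6) has conditional mean $2^{-\imath_{\mathscr S}}$. There are at most $2^{b(\mathscr S)}$ such tuples $m$, so Jensen's inequality gives

$$
H(M|V,A)\le\mathbf E\log\sum_{\mathscr S}2^{\,b(\mathscr S)-\imath_{\mathscr S}}.
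$$

The sum has $2^n$ terms, which proves (4).

By the law of large numbers, $\imath_{\mathscr S}/N\to C_E(\mathscr S)$ in $L^1$ for each of the finitely many sets $\mathscr S$. After division by $N$, both sides of (4) thus tend to the right side of (5). ∎

### B. The key rate of the BMW scheme

*Theorem 2 ([2, Theorem 4]):* Let $q\in[q_{i-1},q_i]$. Let $\mathscr I_{ne}$ be any set of levels, with complement $\mathscr I_e$, and put

$$
\mathscr I_k=\mathscr I_{ne}\cap\{1,\dots,i\},\qquad \mathscr I_n=\mathscr I_{ne}\setminus\mathscr I_k .
$$

Suppose that $\epsilon\ge0$, and that the rates $R_{E,j}\in[0,R_j]$, $j\in\mathscr I_{ne}$, satisfy

$$
R_E(\mathscr S)\le C_E(\mathscr S)-\epsilon\quad\text{for all nonempty }\mathscr S\subseteq\mathscr I_{ne}, \tag{7}
$$

with equality for $\mathscr S=\mathscr I_{ne}$. Then the secret key rate

$$
R_{k,i}=\sum_{j\in\mathscr I_k}(R_j-R_{E,j}) \tag{8}
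$$

is achievable, in the following sense. For every $\eta>0$ there is a layered code, chosen without knowledge of $q$, $\mathscr I_{ne}$ or the $R_{E,j}$, such that for all large $N$ a fixed set $K$ of bits of $M$ and Bob's estimate $\hat K$ satisfy

$$
H(K)\ge N(R_{k,i}-\eta),\qquad \Pr\{\hat K\ne K\}\le\eta,\qquad I(K;V)\le N(\epsilon+\eta). \tag{9}
$$

Three remarks relate this statement to the original.

(1) In [2], $\mathscr I_e$ is the set of levels that Eve can decode, and $\epsilon$ is positive and arbitrarily small. This is a special case of the above. The leakage bound in (9) is the one reached in [2, Eq. (33)].

(2) The original also assumes $R_{E,1}\ge0.5R_1$ when $1\in\mathscr I_{ne}$. We do not need this. When it holds, the key below uses at most the first half of $M_1$, and the second half can carry the one-time-padded message of the BMW scheme. That message is uniform, so the law of $M$ is unchanged.

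(3) The key chosen for $q=q_i$ serves the whole interval, because Eve's view for a smaller $q$ can be simulated by discarding symbols at random. With that choice Bob need only feed back $i$.

*Proof:* *Secrecy.* Consider first the code of Section II. We use only two consequences of the hypothesis:

$$
R_E(\mathscr S)\le C_E(\mathscr S)\ \text{ for all }\mathscr S\subseteq\mathscr I_{ne},\qquad R_E(\mathscr I_{ne})\ge C_E(\mathscr I_{ne})-\epsilon. \tag{10}
$$

Put $d_j=R_j-R_{E,j}$. Let $K$ consist of the first $\lfloor Nd_j\rfloor$ bits of $M_j$ for each $j\in\mathscr I_k$, so that $H(K)=Nd(\mathscr I_k)-O(1)$. Since $K$ is a function of $M$,

$$
H(K|V)\ge H(K|V,M_{\mathscr I_e})=H(M|V,M_{\mathscr I_e})-H(M|V,M_{\mathscr I_e},K). \tag{11}
$$

Divide by $N$ and apply (5) to both terms on the right. The levels in $\mathscr I_e$ have no hidden bits and $C_E$ is monotone, so only sets $\mathscr S\subseteq\mathscr I_{ne}$ matter. By (10), the limit of the first term is at least

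$$
R(\mathscr I_{ne})-C_E(\mathscr I_{ne})\ge d(\mathscr I_{ne})-\epsilon,
$$

and the limit of the second is

$$
\max_{\mathscr S\subseteq\mathscr I_{ne}}\big[R_E(\mathscr S)+d(\mathscr S\cap\mathscr I_n)-C_E(\mathscr S)\big]\le d(\mathscr I_n).
$$

Therefore $H(K|V)\ge N(d(\mathscr I_k)-\epsilon)-o(N)$, that is, $I(K;V)\le N\epsilon+o(N)$.

*Agreement.* The rates (1) may equal Bob's mutual informations, so the usual small margin is needed. Fix $\theta\in(0,1)$. Multiply all powers by $\theta$, and all the rates $R_j$ and $R_{E,j}$ by $\theta^2$. We use the inequality $\log(1+\theta x)\ge\theta\log(1+x)$ for $x\ge0$.

Bob decodes levels $1,\dots,i$ in turn. Once the earlier levels are cancelled, the later ones act on level $j$ as i.i.d. Gaussian noise independent of its codebook. Level $j$ thus sees a memoryless point-to-point channel with mutual information at least $\theta C_j(q)$. The function $C_j$ is nondecreasing (Appendix A), so this is at least $\theta R_j$, which exceeds $\theta^2R_j$ unless the level carries no bits. An i.i.d. random code with rate below the mutual information of a memoryless channel has vanishing average error probability [15]. Hence Bob recovers $M_1,\dots,M_i$, and with them $K$.

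The scaling replaces each $C_E(\mathscr S)$ by a number between $\theta C_E(\mathscr S)$ and $C_E(\mathscr S)$. So (10) remains true with $\epsilon$ increased by $(1-\theta^2)C_E(\mathscr I)$, and the secrecy argument gives a key of rate $\theta^2R_{k,i}$. Now $R_{k,i}\le R(\mathscr I)$, and $C_E(\mathscr I)$ is largest at $q=1$. A single $\theta$ close enough to $1$ therefore gives (9) in all cases. ∎

### C. On selecting $\mathscr I_e$ and the rates $R_{E,j}$

This subsection is not needed for Theorem 2. In [2], evaluating the key rate requires a search over sets of levels. We show that the search can be avoided. Assume that all $P_j$ are positive, and define

$$
\psi(\mathscr S)=R(\mathscr S)-C_E(\mathscr S),\qquad \Delta_j=\max_{j\le k\le n}\psi(\{k+1,\dots,n\}). \tag{12}
$$

Let $k^*$ be the largest $k$ that attains $\Delta_0$. The link between the maximizers of $\psi$ and the decodable users of a MAC is due to [16]. The additional fact here is that the BMW levels are already sorted by rate per unit power.

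*Proposition 3:* For the code of Section II and $q\in[q_{i-1},q_i]$, the following hold.

(a) $H(M_l|V)=o(N)$ if and only if $l\le k^*$.

(b) Any key $K$ computed from $M_1,\dots,M_i$ and $\mathcal C$ has $H(K|V)\le N(\Delta_0-\Delta_i)+o(N)$.

(c) Theorem 2 attains the rate $\Delta_0-\Delta_i$, with $\epsilon=0$, $\mathscr I_e=\{1,\dots,k^*\}$ and $R_{E,j}=R_j-(\Delta_{j-1}-\Delta_j)$.

*Proof:* Let $\mathscr S$ maximize $\psi$ among the subsets of $\{j+1,\dots,n\}$. We claim that it has the form $\{k+1,\dots,n\}$. This is clear for $q=0$. For $q>0$ the function $g$ is strictly concave, and a standard tangent argument applies. Put $p=P(\mathscr S)$. Removing or adding one level cannot increase $\psi$, so

$$
\begin{aligned}
R_l&\ge g(p)-g(p-P_l)>g'(p)P_l &&\text{for } l\in\mathscr S,\\
R_l&\le g(p+P_l)-g(p)<g'(p)P_l &&\text{for } l\notin\mathscr S,\ l>j.
\end{aligned}
$$

The claim follows because $R_l/P_l$ is nondecreasing in $l$ (Appendix A). Lemma 1 now gives

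$$
\frac1NH(M|V,M_1,\dots,M_j)\to\Delta_j. \tag{13}
$$

(a) By Lemma 1 and the chain rule, $H(M_l|V)/N\to\Delta_0-\max_{\mathscr S\not\ni l}\psi(\mathscr S)$. This limit vanishes exactly when some maximizer of $\psi$ omits $l$, that is, when $l\le k^*$.

(b) We have $H(K|V)\le H(M_1,\dots,M_i|V)$, and (13) evaluates the right side.

(c) By (13),

$$
d_j:=\Delta_{j-1}-\Delta_j=\lim_{N\to\infty}\frac1NH(M_j|V,M_1,\dots,M_{j-1})\in[0,R_j].
$$

Since conditioning reduces entropy, the sum of these entropies over $j\in\mathscr S$ is at least $H(M_{\mathscr S}|V,M_{\mathscr I\setminus\mathscr S})$. By Lemma 1 this gives $d(\mathscr S)\ge\psi(\mathscr S)$, which is (7) with $\epsilon=0$. Equality holds for $\mathscr I_{ne}$ because $d(\mathscr I_{ne})=\Delta_{k^*}=\psi(\mathscr I_{ne})$. Finally $d_j=0$ for $j\le k^*$, so (8) equals $d_1+\dots+d_i=\Delta_0-\Delta_i$. ∎

**The case $n=2$.** Without the cap of remark (2), the best key rate is

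$$
\big[R_1-g(\mathscr P)+\min\{R_2,g(P_2)\}\big]^+
$$

when Bob decodes one level, and

$$
\max\{0,\ R_2-g(P_2),\ R_1+R_2-g(\mathscr P)\}
$$

when he decodes both. The case in which Eve resolves level 2 but not level 1, treated separately in [2, Section III-C], does not occur.

## IV. CONCLUSIONS

The secret key rate of the BMW scheme is the difference of two equivocations, and one short estimate evaluates both. The levels that nobody decodes need no separate treatment, and Eve's strategy determines only how many bits of each index are kept. The rate $\Delta_0-\Delta_i$ is optimal among keys computed from the decoded indices of this code. We make no optimality claim for other codes, or for protocols with further public discussion.

## APPENDIX A
## TWO MONOTONICITY PROPERTIES

*Lemma 4:* Each $C_j(q)$ is nondecreasing in $q$. If all powers are positive, then $R_j/P_j$ is nondecreasing in $j$.

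*Proof:* From (1),

$$
C_j(q)=\log e\int_{P_{>j}}^{P_{>j}+P_j}\beta(q,p)\,dp,\qquad \beta(q,p)=\mathbf E\frac{s_q}{1+ps_q}.
$$

Clearly $\beta$ decreases in $p$. With $a=\sigma^2+ph_M$ and $u=1-q$,

$$
\beta(q,p)=\mathbf E\Big[\frac{(1-u)h_M}{a}+\frac{u^2h_M}{ua+\mathscr J}\Big]=\mathbf E\Big[\frac{h_M}{a}\Big(1-\frac{u\mathscr J}{ua+\mathscr J}\Big)\Big].
$$

This decreases in $u$, so $\beta$ increases in $q$, which proves the first assertion.

Up to the factor $\log e$, the ratio $R_j/P_j$ is the average of $\beta(q_{j-1},\cdot)$ over $[P_{>j},P_{>j}+P_j]$. As $j$ grows, $q_{j-1}$ increases and the interval moves to the left. This proves the second assertion. ∎

## APPENDIX B
## A FIXED CODEBOOK AND THE POWER CONSTRAINT

We record two routine steps that [2] leaves implicit. Take any finite list of strategies $q$, each with rates as in Theorem 2. We show that one deterministic codebook satisfies (9) for the whole list, with energy at most $N\mathscr P$ in every frame.

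It suffices to bound the leakage when $\epsilon=0$. Indeed, if $R_{k,i}\le\epsilon$, the leakage bound is trivial. Otherwise, raise the rates $R_{E,j}$, $j\in\mathscr I_k$, by a total of $\epsilon$, keeping $R_{E,j}\le R_j$. The new rates satisfy the hypothesis with $\epsilon=0$. The new key omits at most $N\epsilon+n$ bits of the old one, and those bits add at most their number to the leakage.

Apply Theorem 2 with a smaller value of $\eta$. Let $O$ be the event $\|\mathbf X(M)\|^2>N\mathscr P$. Its probability tends to zero, since the transmitted letters are i.i.d. with variance $\theta\mathscr P$. For a given codebook, add $\Pr(O)$ to all the error probabilities and leakage rates in the list. This sum of nonnegative terms has an arbitrarily small mean, so some codebook makes every term small.

Finally, let Alice stay silent when $O$ occurs. Bob's error probability grows by at most $\Pr(O)$. Eve's new view can be simulated from her old view and the indicator of $O$, so the leakage grows by at most one bit.

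## REFERENCES

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, pp. 1355–1387, 1975.

[2] G. T. Amariucai and S. Wei, "Half-duplex active eavesdropping in fast fading channels: A block-Markov Wyner secrecy encoding scheme," arXiv:1002.1313, 2010.

[3] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "A broadcast approach to secret key generation over slow fading channels," arXiv:1103.3113, 2011.

[4] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inform. Theory*, vol. 54, pp. 2735–2751, 2008.

[5] Y.-K. Chia and A. El Gamal, "Three-receiver broadcast channels with common and confidential messages," *IEEE Trans. Inform. Theory*, vol. 58, 2012.

[6] Y. Chen, O. O. Koyluoglu, and A. J. Han Vinck, "Joint secrecy over the $K$-transmitter multiple access channel," arXiv:1701.06187, 2017.

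[7] B. Bandemer, A. El Gamal, and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," arXiv:1210.4596, 2012.

[8] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

[9] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," *Proc. Canadian Workshop on Inform. Theory*, 2013.

[10] M. Frey, I. Bjelaković, and S. Stańczak, "The MAC resolvability region, semantic security and its operational implications," arXiv:1710.02342, 2017.

[11] H. Xu, K.-K. Wong, and G. Caire, "A new achievable region of the $K$-user MAC wiretap channel with confidential and open messages under strong secrecy," arXiv:2407.02442, 2024.

[12] M. Hayashi and Y. Chen, "Non-adaptive coding for two-way wiretap channel with or without cost constraints," arXiv:2310.13881, 2023.

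[13] M. Hayashi and Y. Chen, "Adaptive coding for two-way wiretap channels with one-sided strong secrecy," arXiv:2609.13832, 2026.

[14] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," *Proc. IEEE Int. Symp. on Inform. Theory (ISIT)*, 2013.

[15] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968, Chs. 5 and 7.

[16] A. S. Motahari and A. K. Khandani, "To decode the interference or to consider it as noise," arXiv:0711.3176, 2007.
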